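\documentclass[oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand\K{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\n{\mathfrak{n}}
\newcommand\vv{\mathfrak{v}}
\newcommand\si{\sigma}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\be{\bar\eta}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title{On the Modular Gelfand--Kirillov Conjecture in Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
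\maketitle

\begin{abstract}
The modular Gelfand--Kirillov conjecture asks whether the skew field of fractions of an enveloping algebra in characteristic $p$ is a Weyl skew field. For Lie algebras of simple algebraic groups, Bois proved it in type $A$. Premet refuted it, over the Harish-Chandra center and for large $p$, outside types $A$, $C$ and $G_2$.

We prove the conjecture for $\mathfrak{sp}_4$ when $p>2$ and for $G_2$ when $p>3$. These are the first positive cases outside type $A$. The proof passes to crossed products and removes the remaining twist by a change of variables whose coefficients are $p$-th powers.

The types $C_n$ with $n\ge 3$ are not settled here.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be the Lie algebra of an algebraic group $G$ over an algebraically closed field $\K$. The enveloping algebra $U(\g)$ has a skew field of fractions $D(\g)$, called the \emph{Lie field} of $\g$. Gelfand and Kirillov \cite{GK66} conjectured that $D(\g)$ is the skew field of fractions of a Weyl algebra over a purely transcendental extension of $\K$. They worked in characteristic zero. As Alev pointed out (see \cite[1.3]{Pr}), the statement also makes sense in characteristic $p>0$, where it is known as the \emph{modular} Gelfand--Kirillov conjecture.

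Let $G$ be simple and simply connected. Bois \cite{Bo} proved the modular conjecture for $\mathfrak{sl}_n$ with $p\nmid n$, using results of Premet and Tange \cite{PT}. Tange \cite{Ta} showed that, under mild conditions on $p$, the center of $D(\g)$ is rational in every type. Premet \cite{Pr} proved that for large $p$ the Lie field is not a Weyl skew field over the fraction field of $U(\g)^G$ in types $B_n$ $(n\ge3)$, $D_n$ $(n\geq 4)$, $E_6$, $E_7$, $E_8$ and $F_4$. From this he deduced that the original conjecture fails in those types. His obstruction is the non-rationality of $\K(\g)$ over $\K(\g)^G$. It vanishes in type $C_n$ \cite{CKPR} and in type $G_2$ \cite{AFR}, and to our knowledge the modular conjecture has not been decided for any of these algebras.

In this paper we decide it for the two of rank two.

\begin{thmA}
Let $\K$ be an algebraically closed field of characteristic $p>0$. Let $G$ be the simply connected group of type $C_2$ with $p>2$, or of type $G_2$ with $p>3$. Let $\g$ be its Lie algebra and $K$ the field of fractions of $U(\g)^G$. Then there is an isomorphism of $K$-algebras
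\begin{equation}
D(\g)\simeq D_\nu(K),
\end{equation}
where $D_\nu(K)$ is the $\nu$-th Weyl skew field over $K$, with $\nu=4$ in type $C_2$ and $\nu=6$ in type $G_2$. Since $K$ is purely transcendental over $\K$, the modular Gelfand--Kirillov conjecture holds for $\g$.
\end{thmA}

The strategy has a parallel in the work of Futorny and Hartwig \cite{FH} on twisted generalized Weyl algebras. They invert the whole orbit of the defining elements $t_i$. The algebra then becomes a crossed product, and questions about it become questions about a cocycle.

In characteristic $p$ the crossed products that arise have group $\Z/p\Z$, and their cocycles can be recorded by one-forms. After inverting the Weyl group orbits of two functions, we find that the class of $D(\g)$ is a sum of Weyl classes, twisted by the symmetric group $S_2$ or $S_3$. This group acts on a surface and on a linear symplectic space. We show that the quotient of the surface carries a Weyl class. We then remove the twist of the linear space by a matrix of $p$-th powers, which one-forms do not detect.

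Several ingredients are taken from elsewhere. That $D(\g)$ becomes a Weyl skew field after a finite extension of $K$ goes back to \cite{GK69}. The Weyl group action of Section~\ref{sec:splitting} is that of Noumi and Yamada \cite{NY}, whose rank two bases we use. Splitting off a Heisenberg ideal is a standard step; see for example \cite{Pe}. Lemma~\ref{lem:noname} is a variant of the no-name lemma of invariant theory.

Theorem~A falls short of a full classification, and we leave two questions.
\begin{enumerate}[{\rm (a)}]
\item Does the modular conjecture hold in type $C_n$ for $n\ge3$? Our reduction to a surface is special to rank two.
\item Does it hold for the primes excluded in Theorem~A?
\end{enumerate}
Our change of variables depends on $p$ and gives no isomorphism in characteristic zero.

The paper is organized as follows. Section~\ref{sec:crossed} collects facts on crossed products and one-forms. In Section~\ref{sec:splitting} we describe the center and the Brauer class of $D(\g)$. In Section~\ref{sec:coordinates} we isolate a surface on which the Weyl group acts, and in Section~\ref{sec:surfaces} we compute its quotient. Theorem~A is proved in Section~\ref{sec:untwisting}.

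\subsection*{Notation and conventions}
We write $A_\nu(E)$ for the $\nu$-th Weyl algebra over $E$ and $D_\nu(E)$ for its skew field of fractions. For a commutative $\K$-algebra $E$ we put $\Omega_E=\Omega^1_{E/\K}$, and $\dlog g=dg/g$. Thus differentials of elements of $K$ are \emph{not} set equal to zero.

We fix $G$ and $p$ as in Theorem~A, a maximal torus $T$, opposite maximal unipotent subgroups $N,N^-$, and the Weyl group $W$. The Lie algebras of $T,N,N^-$ are $\h,\n,\n^-$. The Chevalley generators are $e_j,h_j,f_j$ $(j=1,2)$, the first simple root being short, and $x_j(\cdot)$ are the simple root subgroups. We put $\ell=2$ in type $C_2$ and $\ell=3$ in type $G_2$. Then $\nu=\dim N$, and $p$ divides neither $|W|$ nor $\ell!$.

\section{Crossed products and one-forms}\label{sec:crossed}

Let $E\supseteq\K$ be a field and $f,g\in E$. The $E$-algebra with generators $x,y$ and relations
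\begin{equation}\label{eq:symbol}
yx-xy=1,\qquad x^p=g,\qquad y^p=f
\end{equation}
is central simple of degree $p$. If $g\neq0$, then $h=xy$ satisfies $h^p-h=fg$ and $x^{-1}hx=h+1$. So the algebra is a crossed product of $E[h]$ by $\Z/p\Z$.

We use the following theorem of Kato \cite[Section~9.2]{GS}. There is an additive map $\Omega_E\to\Br(E)$, $\omega\mapsto[\omega]$, compatible with homomorphisms of fields, such that $[f\,dg]$ is the class of \eqref{eq:symbol} and
\begin{equation}\label{eq:trivial}
[df]=0,\qquad [(c^p-c)\dlog g]=0\qquad \forall c,f\in E,\ g\in E^\times.
\end{equation}

\begin{dfn}[Equivalence of forms]
We write $\omega\sim\omega'$ if $[\omega]=[\omega']$.
\end{dfn}

\begin{lem}\label{lem:easy}
\begin{enumerate}[{\rm (a)}]
\item Let $D$ be a finite dimensional central division algebra over a rational function field $K(X_1,Y_1,\ldots,X_\nu,Y_\nu)$. If its class is $[\sum_iY_i\,dX_i]$, then $D\simeq D_\nu(K)$ as $K$-algebras.
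\item If $\Delta$ is a finite dimensional central division algebra over $E$, then $[\Delta]+[Y\,dX]\in\Br(E(X,Y))$ has index $p\deg\Delta$.
\item If $\omega\in\Omega_A$ for a subalgebra $A\subseteq E$, then $[\omega]$ comes from $\Br(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The center of $D_\nu(K)$ is generated over $K$ by the $p$-th powers of the Weyl generators. Over it, $D_\nu(K)$ is a tensor product of algebras \eqref{eq:symbol}. A division algebra is determined by its Brauer class.

(b) The class is represented by a central localization of the domain $\Delta\otimes_EA_1(E)$.

(c) The Weyl algebra is Azumaya over its center, so \eqref{eq:symbol} defines an Azumaya algebra over $A$ when $f,g\in A$.
\end{proof}

\begin{lem}\label{lem:noname}
Let a finite group $\Gamma$ act faithfully on a field $E\supseteq\K$, and let $V$ be an $\Fp[\Gamma]$-module of dimension $m$. Let $E'$ be a field extension of $E$ to which the action extends. Suppose that $E'$ is freely generated over $E$ by the coordinates of two $\Gamma$-invariant vectors $u\in V\otimes E'$ and $\pi\in V^*\otimes E'$. Then there are $X_j,Y_j$ such that
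\[
(E')^\Gamma=E^\Gamma(X_1,Y_1,\ldots,X_m,Y_m),\qquad \langle\pi,du\rangle=\sum_jY_j\,dX_j.
\]
\end{lem}
\begin{proof}
The group $\Gamma$ acts faithfully on the subfield $E^p$. By Galois descent, $V\otimes E^p$ has a basis $v_1,\ldots,v_m$ of invariant vectors. Write $u=\sum_jX_jv_j$ and put $Y_j=\langle\pi,v_j\rangle$. These elements are invariant and generate $E'$ over $E$, which gives the first equality. The second holds because $dv_j=0$.
\end{proof}

\section{The center and the class of the Lie field}\label{sec:splitting}

Let $L=\K(\la_1,\la_2)$ be the field of rational functions on $\h^*$, where $\la_j=\la(h_j)$. Put
\[
a=\la_1^p-\la_1,\qquad b=\la_2^p-\la_2,
\]
and define $\Lambda\in\h^*\otimes L$ by $\Lambda(h_1)=a$, $\Lambda(h_2)=b$. By \eqref{eq:trivial},
\begin{equation}\label{eq:ab}
c\dlog g\sim0\qquad\forall c\in\Fp a+\Fp b.
\end{equation}
Let $F'$ be the function field of the $L$-variety of pairs $(g,Y)$, where $g\in N$ and $Y\in\g^*$ satisfies $Y|_{\n^-}=0$ and $Y|_\h=\Lambda$. Put
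\[
X=Y\circ\Ad(g^{-1}),\qquad \theta=\langle Y,g^{-1}dg\rangle\in\Omega_{F'}.
\]
For $j=1,2$ let $w_j$ be the automorphism of $F'$ which acts on $L$ as the $j$-th simple reflection, and on $(g,Y)$ by
\begin{equation}\label{eq:wj}
g\mapsto g\,x_j(r),\qquad Y\mapsto Y\circ\Ad x_j(r),\qquad r=\Lambda(h_j)/Y(e_j).
\end{equation}
This is well defined. Indeed, the new $Y$ takes the value $r\Lambda(h_j)-r^2Y(e_j)=0$ on $f_j$. It vanishes on the other negative root vectors, and it restricts on $\h$ to the reflection of $\Lambda$. Note that $w_j$ fixes $X$.

\begin{thm}\label{thm:center}
The automorphisms $w_1,w_2$ generate a group isomorphic to $W$. The center $F$ of $D(\g)$ can be identified with $(F')^W$ in such a way that $K=L^W$ and the class of $D(\g)$ maps to $[\theta]\in\Br(F')$.
\end{thm}
\begin{proof}
Our primes are very good, so the following facts are available \cite{Ve,KW,BG}. The Harish-Chandra map is an isomorphism $U(\g)^G\simeq\K[\h^*]^W$. The center $Z$ of $U(\g)$ is generated by $U(\g)^G$ and the elements $x^p-x^{[p]}$, $x\in\g$. Finally, $\dim_FD(\g)=p^{2\nu}$.

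The Lie algebra $\g$ acts on the open subset $N\times T$ of $G/N^-$ by vector fields commuting with the right action of $T$. The $T$-invariant crystalline differential operators on $N\times T$ form the algebra $A_\nu(\K)\otimes U(\h)$. Identify $U(\h)$ with $\K[\la_1,\la_2]$ by means of the $\rho$-shift, which does not change the elements $h_j^p-h_j$. We obtain a homomorphism $U(\g)\to D_\nu(L)$ which restricts to the Harish-Chandra map on $U(\g)^G$.

For a vector field $\partial$, the central operator $\partial^p-\partial^{[p]}$ is the Frobenius twist of the symbol of $\partial$ \cite[Section~1.3]{BMR}. All our data are defined over $\Fp$. Hence the center of $D_\nu(L)$ is identified with $F'$, and its class is that of the canonical form $\theta$ of $T^*N$. Moreover $x^p-x^{[p]}$ maps, up to sign, to the moment map coordinate $X(x)$, for $x$ in a Chevalley basis.

Since $\Lambda$ is regular, $(g,Y)\mapsto X$ is an open embedding into the coadjoint orbit of $\Lambda$: it is the big cell $NN^-T/T\subseteq G/T$. So $F'$ is generated by $L$ and the coordinates of $X$. It follows that an automorphism fixing $X$ is determined by its action on $L$, and therefore $\langle w_1,w_2\rangle\simeq W$.

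It also follows that $F'$ has degree at most $|W|$ over the field generated by the image of $Z$. That field lies in $(F')^W$, so the two coincide. By comparing transcendence degrees, $Z$ maps injectively. Thus $F=(F')^W$, and we get a homomorphism $D(\g)\otimes_FF'\to D_\nu(L)$ of central simple algebras of equal dimension. It is an isomorphism.
\end{proof}

\section{Reduction to a surface}\label{sec:coordinates}

For a nonzero polynomial $R(\xi)$ of degree at most $\ell$, consider the substitutions
\begin{equation}\label{eq:surfaceaction}
\begin{aligned}
w_1&:(a,b,\xi,\eta)\mapsto(-a,\ a+b,\ \xi+a/\eta,\ \eta),\\
w_2&:(a,b,\xi,\eta)\mapsto(a+\ell b,\ -b,\ \xi,\ \eta-bR'(\xi)/R(\xi)).
\end{aligned}
\end{equation}

\begin{thm}\label{thm:coordinates}
The field $F'$ is freely generated over $L$ by elements $\xi,\eta$ and $Q_i,P_i$ $(1\le i<\nu)$ with the following properties.
\begin{enumerate}[{\rm (a)}]
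\item The $Q_i$ are $W$-invariant. The group $W$ acts on $\xi,\eta$ by \eqref{eq:surfaceaction}, where $R=\xi^2+Q_1$ if $\ell=2$, and $R=\xi^3+Q_1\xi+Q_2$ if $\ell=3$.
\item $\theta\sim\eta\,d\xi+\sum_iP_i\,dQ_i$.
\item The $P_i$ can be ordered so that, for $w\in W$, the difference $w(P_i)-P_i$ lies in the field generated over $L$ by $\xi$, $\eta$, all the $Q_j$, and the earlier $P_j$.
\end{enumerate}
\end{thm}
\begin{proof}
We proceed in three steps.

(1) \emph{The Heisenberg ideal.} Put $e_3=[e_1,e_2]$ and $e_4=\frac12[e_1,e_3]$. In type $G_2$ put also $e_5=\frac13[e_1,e_4]$ and $e_6=[e_2,e_5]$; then $[e_4,e_3]=3e_6$. The vectors $e_1,\ldots,e_\nu$ form a basis of $\n$, and $e_\nu$ is central in $\n$.

Let $e_0=e_2$ in type $C_2$ and $e_0=e_1$ in type $G_2$. Let $\vv$ be the span of the basis vectors other than $e_0$ and $e_\nu$. Then $[e_0,\vv]\subseteq\vv$, and $[v,v']=B(v,v')e_\nu$ for a symplectic form $B$ on $\vv$. Let $C\simeq\mathbb G_a^2$ be the product of the root subgroups of $e_0$ and $e_\nu$, with coordinates $c_1,c_2$.

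Put $z=Y(e_\nu)$. There is a unique $v\in\vv\otimes F'$ such that $Y|_\n=\psi\circ\Ad(e^{-v})$ with $\psi|_\vv=0$. The functional $\psi$ is fixed by $C$. It is determined by $z$ and $q=\psi(e_0)$, which are $N$-invariant functions of $Y|_\n$ and hence $W$-invariant. Write
\[
g=e^{v'}\,c\,e^{-v},\qquad v'\in\vv\otimes F',\ c\in C(F').
\]
Then $X|_\n=\psi\circ\Ad(e^{-v'})$, so $v'$ is $W$-invariant. By \eqref{eq:wj}, $W$ multiplies $c$ by elements of $C$ depending only on $\la$ and $Y$. Since $e^{-v}de^v=dv-\frac12[v,dv]$, we have
\begin{equation}\label{eq:theta}
\theta=\tfrac z2B(v,dv)-\tfrac z2B(v',dv')+q\,dc_1+z\,dc_2.
\end{equation}

In the rest of the proof, $\approx$ denotes equivalence up to a multiple of $dz$ with coefficient in $L(Y,v')$. A symplectic basis of $\vv$ gives $-\frac z2B(v',dv')\approx\sum P'_i\,dQ'_i$, where the $P_i',Q_i'$ are $W$-invariant and $\K(z,P',Q')=\K(z,v')$.

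For $e\in\vv$ we have $Y(e)=-zB(v,e)$. So each pair of basis vectors with $[e,e']=me_\nu$, $m\ne0$, contributes $Y(e)\,dY(e')/(mz)$ to $\frac z2B(v,dv)$, up to $\approx$.

(2) \emph{The variables $\xi$ and $\eta$.} Put $Q_1=q/z$. We rescale the $Y(e_i)$ by a cocharacter of the adjoint torus, evaluated at $z$, so that $Y(e_\nu)$ becomes $1$. This rescaling commutes with \eqref{eq:wj}.

In type $C_2$ the rescaled variables are $(y_1,y_2,y_3)=(Y(e_1),Y(e_2)/z,Y(e_3)/z)$, and $Q_1=y_2-y_3^2/4$. Put $\eta=y_1$ and $\xi=y_3/2$. Then $y_2=R(\xi)$ and $\frac z2B(v,dv)\approx\eta\,d\xi$, and \eqref{eq:wj} gives \eqref{eq:surfaceaction} at once.

In type $G_2$ the rescaled variables are
\[
(y_1,\ldots,y_5)=\big(Y(e_1)/z,\ zY(e_2),\ Y(e_3),\ Y(e_4)/z,\ Y(e_5)/z^2\big).
\]
Here $Q_1=y_1+y_3y_5-y_4^2/3$, because the right side is $N$-invariant and takes the correct value at $\psi$. Put
\[
\xi=y_4/3,\qquad \eta=y_1/y_5,\qquad \tau=1/y_5,\qquad Q_2=y_2y_5^2+by_5-\xi^3-Q_1\xi.
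\]
This change of variables is birational, with $y_2=\tau^2R-b\tau$ and $y_3=\tau R'-\eta$. Using \eqref{eq:ab} we get
\begin{equation}\label{eq:G2form}
\tfrac z2B(v,dv)\approx y_2\,dy_5+\xi\,dy_3\sim\tau\,dR-y_3\,d\xi=\eta\,d\xi+\tau\,dQ_2+\tau\xi\,dQ_1.
\end{equation}

The automorphism $w_1$ fixes $y_1$ and $y_5$. With $r=a/y_1$ it sends
\[
y_4\mapsto y_4+3ry_5,\qquad y_2\mapsto y_2+ry_3+r^2y_4+r^3y_5.
\]
So it fixes $\eta$ and $\tau$, and sends $\xi$ to $\xi+\epsilon$, where $\epsilon=ry_5=a/\eta$. Since $y_3y_5=R'-y_1$, it sends $R=y_2y_5^2+by_5$ to $R+\epsilon R'+3\epsilon^2\xi+\epsilon^3=R(\xi+\epsilon)$. Hence it fixes $Q_2$.

The automorphism $w_2$ fixes $y_2,y_3,y_4$ and sends $y_5$ to $y_5+b/y_2=R/(y_2y_5)$. So it fixes $R$ and $Q_2$, and sends $\tau$ to $\tau-b/R$. Therefore it sends $\eta=\tau R'-y_3$ to $\eta-bR'/R$.

(3) \emph{Conclusion.} Let the $Q_i$ be $Q_1$, then $Q_2$ if $\ell=3$, then the $Q_i'$, and $z$. In \eqref{eq:theta} use
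\[
q\,dc_1+z\,dc_2\sim-zc_1\,dQ_1-(c_2+Q_1c_1)\,dz
\]
together with the formulas above, and let $P_i$ be the resulting coefficient of $dQ_i$. In order, these coefficients are $\tau$ (if $\ell=3$), the $P_i'$, an element of $-zc_1+L(Y)$, and an element of $-c_2-Q_1c_1+L(Y,v')$. All the assertions follow.
\end{proof}

\section{The quotient surfaces}\label{sec:surfaces}

Put $\delta=a/2$. For a pair of variables $\xi,\eta$ put
\begin{equation}\label{eq:triple}
\si=\xi\eta+\delta,\qquad\be=\xi(\xi\eta+a),\qquad\text{so that}\qquad\eta\be=\si^2-\delta^2.
\end{equation}
The last equation is the commutative form of a generalized Weyl relation. The elements $\eta,\si,\be$ are fixed by $w_1$. The adjoint action of $\mathrm{PGL}_2$ on them lifts the M\"obius action on $\xi$. It is generated by
\begin{equation}\label{eq:mobius}
(\xi,\eta)\mapsto(\alpha\xi+\beta,\ \eta/\alpha),\qquad\iota:(\xi,\eta)\mapsto(1/\xi,\ -\be).
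\end{equation}
Note that $\iota$ sends $(\eta,\si,\be)$ to $(-\be,-\si,-\eta)$.

\begin{lem}\label{lem:mobius}
Let $(\chi,\eta_\chi)$ be obtained from $(\xi,\eta)$ by an element of $\mathrm{PGL}_2(k_0)$, where $k_0\supseteq\K$ is a field of $W$-invariant elements containing the coefficients of $R$. Then $W$ acts on $(\chi,\eta_\chi)$ by \eqref{eq:surfaceaction}, with $R$ replaced by its transform as a binary form of degree $\ell$. Moreover $\eta\,d\xi\sim\eta_\chi\,d\chi+\omega$, where $\omega$ is a combination of differentials of elements of $k_0$ with coefficients in the field generated by $L$, $k_0$, $\xi$ and $\eta$.
\end{lem}
\begin{proof}
It suffices to treat the generators \eqref{eq:mobius}. The claim about $w_1$ holds because $w_1$ fixes $\eta,\si,\be$. The remaining claims are clear for affine maps.

For $\iota$ put $\tilde R(\chi)=\chi^\ell R(1/\chi)$. Then $w_2(-\be)=-\be-b(\ell\xi-\xi^2R'/R)=-\be-b\tilde R'/\tilde R$. Finally, $-\be\,d(1/\xi)=\eta\,d\xi+a\dlog\xi\sim\eta\,d\xi$.
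\end{proof}

For the rest of this section the variables are called $\chi,\eta$, and $W$ acts on $L(\chi,\eta)$ by \eqref{eq:surfaceaction} with
\[
R=\chi\quad(\ell=2),\qquad R=\chi^3+1\quad(\ell=3).
\]
Let $\Gamma\simeq S_\ell$ be generated by $\iota$ and, if $\ell=3$, by $\chi\mapsto\zeta\chi$, where $\zeta$ is a primitive cube root of unity. By Lemma~\ref{lem:mobius}, $W\times\Gamma$ acts on $L(\chi,\eta)$. The action is faithful.

The next lemma compares two crossed products on this surface. Expansions $O(\cdot)$ refer to $L(\chi)((\eta^{-1}))$.

\begin{lem}\label{lem:compare}
Let $s,t\in L(\chi,\eta)$ be $\iota$-invariant and put $\varrho=s^2+t$. Suppose the following.
\begin{enumerate}[{\rm (i)}]
\item At each prime $f$ of $L[\chi,\eta]$ where $s$ has a pole, $t$ is regular.
\item At each prime $f$ where $s$ is regular and $\ord_f\varrho\ne0$, we have $s\equiv c_f\pmod f$ for some $c_f\in\Fp a+\Fp b$.
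\item $s=\gamma\eta+O(1)$ and $\varrho/s^2=\beta+O(\eta^{-1})$, where $\gamma,\beta\in\K(\chi)^\times$ and $\ep:=\gamma\beta'/\beta$ lies in $\Fp^\times$.
\end{enumerate}
Then $s\dlog\varrho\sim\ep\,\eta\,d\chi$.
\end{lem}
\begin{proof}
Summing over the primes in (ii), put
\[
\Theta=\ep\,\eta\,d\chi-s\dlog(\varrho/s^2)+\sum_f(\ord_f\varrho)\,c_f\dlog f.
\]
We have $s\dlog(\varrho/s^2)=s\dlog\varrho-2\,ds$. So \eqref{eq:ab} gives $\Theta\sim\ep\,\eta\,d\chi-s\dlog\varrho$, and we must show that $[\Theta]=0$.

By (ii), $\Theta$ is regular at each prime where $s$ is regular. At a pole of $s$ the function $\varrho/s^2=1+t/s^2$ is a unit, and
\[
s\,d(t/s^2)=s^{-1}dt+2t\,d(s^{-1})
\]
is regular by (i). Hence the coefficients of $\Theta$ in the basis $d\chi,d\eta,d\la_1,d\la_2$ lie in $L[\chi,\eta]$.

By (iii), the coefficient of $d\eta$ is $O(\eta^{-1})$ and the other three are $O(1)$. Therefore $\Theta\in\Omega_{L[\chi]}$. By Lemma~\ref{lem:easy}(c), $[\Theta]$ comes from $\Br(L[\chi])$.

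The class $[\Theta]$ is $\iota$-invariant in $\Br(L(\chi,\eta))$, and hence in its subgroup $\Br(L(\chi))$. So it also comes from $\Br(L[\chi^{-1}])$, and therefore from $\Br(\mathbb P^1_L)=\Br(L)$. Finally, $[\ep\,\eta\,d\chi]-[\Theta]=[s\dlog\varrho]$ has index at most $p$. Lemma~\ref{lem:easy}(b) now gives $[\Theta]=0$.
\end{proof}

\begin{thm}\label{thm:surface}
There are $s,\varrho\in L(\chi,\eta)$ and $\ep\in\Fp^\times$ such that
\[
L(\chi,\eta)^{W\times\Gamma}=K(s,\varrho),\qquad s\dlog\varrho\sim\ep\,\eta\,d\chi.
\]
\end{thm}
\begin{proof}
It suffices to find $(W\times\Gamma)$-invariant elements $s,t$ which satisfy the hypotheses of Lemma~\ref{lem:compare} and for which
\begin{equation}\label{eq:degree}
[L(\chi,\eta):L(s,\varrho)]\le\ell!.
\end{equation}
Indeed, $L(\chi,\eta)$ then has degree at most $|W\times\Gamma|$ over $K(s,\varrho)$. We use the notation \eqref{eq:triple} with $\chi$ in place of $\xi$.

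\medskip
(1) \emph{Type $C_2$.} Put $\kappa=\delta+b$ and
\[
U_1=\eta(\si-\kappa)=\chi^{-1}(\si-\delta)(\si-\kappa),\qquad U_2=\be(\si+\kappa)=\chi(\si+\delta)(\si+\kappa).
\]
The automorphism $w_1$ fixes $\eta,\si,\be,\kappa$. The automorphism $w_2$ fixes $\chi,\si$ and interchanges $\delta,\kappa$. So $\si,U_1,U_2$ are $W$-invariant, and $\iota$ sends them to $-\si,U_2,U_1$. Hence
\[
s=\frac{U_1-U_2}{2\si},\qquad t=U_1+U_2+2\si^2-\delta^2-\kappa^2
\]
are invariant. From $U_1U_2=(\si^2-\delta^2)(\si^2-\kappa^2)$ we obtain
\begin{equation}\label{eq:C2identity}
4\si^2\varrho=\big(t+(\delta+\kappa)^2\big)\big(t+(\delta-\kappa)^2\big).
\end{equation}

Condition (i) holds because $t$ is a polynomial. In (ii), $\varrho$ must vanish at $f$, so $t\equiv-s^2$, and \eqref{eq:C2identity} gives $s\equiv\pm\delta\pm\kappa$. Condition (iii) holds with
\[
\gamma=\frac{1-\chi^2}{2},\qquad\beta=\frac{(1+\chi)^2}{(1-\chi)^2},\qquad\ep=2.
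\]
By \eqref{eq:C2identity}, $\si^2\in L(s,\varrho)$. The field $L(s,\varrho,\si)$ contains $U_1\pm U_2$, and hence $\eta$ and $\chi$. This proves \eqref{eq:degree}.

\medskip
(2) \emph{Type $G_2$: invariants.} Put $\kappa=-\frac32(a+2b)$ and
\[
\mu=\kappa^2-\delta^2=(a+3b)(2a+3b),\qquad c=3\delta^2+\kappa^2,\qquad d=\delta^2\mu^2.
\]
The group $W$ permutes the elements $a$, $a+3b$, $2a+3b$ up to sign. The sum of their squares is $2c$ and the product of their squares is $4d$, so $c,d\in K$. Define
\[
H_1=\eta^2+\be(\si+\kappa),\qquad H_2=\be^2+\eta(\si-\kappa),\qquad Z=\eta H_1+\be H_2+\mu\si.
\]
These elements are fixed by $w_1$. As polynomials in $\eta$, their leading terms are $R\eta^2$, $\chi R\eta^2$ and $R^2\eta^3$. We can rewrite the first two as
\[
H_1=\eta(R\eta-bR')-a(a+3b)\chi,\qquad H_2=\chi H_1+(2a+3b)(R\eta+a\chi^2),
\]
which shows that they are fixed by $w_2$.

We claim that
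\begin{equation}\label{eq:cubic}
Z^2=H_1^3+H_2^3-cH_1H_2+d.
\end{equation}
Put $M=\eta\be=\si^2-\delta^2$, so that $Z=\eta^3+\be^3+\si(2M+\mu)$. On the right of \eqref{eq:cubic}, the coefficients of $\be^3$ and $\eta^3$ are
\[
3M(\si\mp\kappa)+(\si\pm\kappa)^3-c(\si\pm\kappa)=2\si(2M+\mu),
\]
as on the left. Apart from $\eta^6+\be^6$, the remaining terms are $2M^3+\si^2(2M+\mu)^2$ on the left and $6M^2(\si^2+\kappa^2)-cM(2M-\mu)+d$ on the right. Both equal $6M^3+4\kappa^2M^2+c\mu M+d$. This proves the claim.

By \eqref{eq:cubic}, $w_2(Z)=\pm Z$, and the leading term shows that the sign is $+$. The generators of $\Gamma$ send $(H_1,H_2,Z)$ to $(H_2,H_1,-Z)$ and $(\zeta H_1,\zeta^2H_2,Z)$. Hence
\[
s=\frac{2ZH_1H_2}{H_1^3-H_2^3},\qquad t=\frac{H_1^3+H_2^3}{H_1H_2}-c
\]
are invariant under $W\times\Gamma$. Put $\Pi=H_1H_2$. Then $Z^2=t\Pi+d$ and $(H_1^3-H_2^3)^2=\Pi^2((t+c)^2-4\Pi)$. It follows that
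\begin{equation}\label{eq:G2identity}
4\Pi\varrho=s^2(t+c)^2-4d.
\end{equation}

\medskip
(3) \emph{Type $G_2$: the hypotheses.} The definitions give the linear system
\begin{equation}\label{eq:linear}
\begin{pmatrix}\mu&-H_2&H_1\\-H_1&\mu&H_2\\H_2&H_1&\mu\end{pmatrix}
\begin{pmatrix}\be\\\eta\\\si\end{pmatrix}
=\begin{pmatrix}\kappa H_1\\-\kappa H_2\\Z\end{pmatrix}.
\end{equation}
By the first two rows, a common factor of $H_1$ and $H_2$ divides both $\eta$ and $\be$. So $H_1$ and $H_2$ are coprime, and no prime divides both $H_1H_2$ and $H_1^3-H_2^3$. This gives (i), and shows that $s$ vanishes at every pole of $t$. Thus (ii) holds at the poles of $\varrho$.

At a zero of $\varrho$ where $s$ is regular, $t\equiv-s^2$, and \eqref{eq:G2identity} gives $s^2(s^2-c)^2\equiv4d$. The roots of this equation are $\pm a$, $\pm(a+3b)$, $\pm(2a+3b)$. This completes (ii). From the leading terms, (iii) holds with
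\[
\gamma=\frac{2\chi(1+\chi^3)}{1-\chi^3},\qquad\beta=\frac{(1+\chi^3)^2}{4\chi^3},\qquad\ep=-6.
\]

By \eqref{eq:G2identity}, the field $L(s,\varrho)$ contains $\Pi$ and $H_1^3+H_2^3=(t+c)\Pi$. So $H_1$ has degree at most $6$ over it. The field $L(s,\varrho,H_1)$ contains $H_2$ and $Z$. The determinant of \eqref{eq:linear} is $\mu^3-3\mu H_1H_2-H_1^3-H_2^3$, which is nonzero by its leading term. So this field contains $\eta$, $\si$ and $\chi=(\si-\delta)/\eta$. This proves \eqref{eq:degree}.
\end{proof}

\section{Untwisting}\label{sec:untwisting}

We now combine the preceding results.

\begin{proof}[Proof of Theorem~A]
Let $\alpha\in\Br(F)$ be the class of $D(\g)$. We use the coordinates of Theorem~\ref{thm:coordinates}.

\medskip
(1) \emph{Adjoining the roots of $R$.} Let $u=(u_1,\ldots,u_\ell)$ be the roots of $R$, so that $\sum u_i=0$, and put $\tilde F=F'(u)$. Let $W$ fix $u$, and let $\Gamma=S_\ell$ permute the roots and fix $F'$. Then $\tilde F/F$ is Galois with group $\mathcal G=W\times\Gamma$, whose order is prime to $p$.

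If $\ell=2$, put $\chi=(\xi-u_1)/(\xi-u_2)$. If $\ell=3$, let $\chi$ be the image of $\xi$ under the M\"obius transformation taking $u_1,u_2,u_3$ to the three roots of $\chi^3+1$, in a fixed order. By Lemma~\ref{lem:mobius}, $\mathcal G$ acts on $L(\chi,\eta_\chi)$ as in Section~\ref{sec:surfaces}. Let $s,\varrho,\ep$ be given by Theorem~\ref{thm:surface}, and put
\[
\tilde F_0=L(\chi,\eta_\chi,u,Q_\ell,\ldots,Q_{\nu-1}).
\]
The extension $\K(u)/\K(Q_1,\ldots,Q_{\ell-1})$ is separable, so the $du_i$ are combinations of $dQ_1,\ldots,dQ_{\ell-1}$. By Theorems~\ref{thm:center}, \ref{thm:coordinates}, \ref{thm:surface} and Lemma~\ref{lem:mobius}, the image of $\alpha$ in $\Br(\tilde F)$ is therefore
\begin{equation}\label{eq:upstairs}
\Big[\ep^{-1}s\dlog\varrho+\sum_i(P_i+g_i)\,dQ_i\Big]\qquad\text{for some } g_i\in\tilde F_0.
\end{equation}

\medskip
(2) \emph{Averaging.} Let $\pi_i\in F$ be the average of $P_i+g_i$ over $\mathcal G$. The class \eqref{eq:upstairs} is $\mathcal G$-invariant and is killed by $p$, and $s,\varrho,Q_i$ are invariant. So the class does not change when each $P_i+g_i$ is replaced by $\pi_i$. Restriction from $F$ to $\tilde F$ is injective on classes of $p$-power order. Hence
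\begin{equation}\label{eq:downstairs}
\alpha=\Big[\ep^{-1}s\dlog\varrho+\sum_i\pi_i\,dQ_i\Big]\qquad\text{in }\Br(F).
\end{equation}
By Theorem~\ref{thm:coordinates}(c), the passage from the $P_i$ to the $\pi_i$ is triangular. Therefore $\tilde F=\tilde F_0(\pi_1,\ldots,\pi_{\nu-1})$.

Put $E=L(\chi,\eta_\chi)^W$ and $E'=E(u,\pi_1,\ldots,\pi_{\ell-1})$. Taking invariants under $W$ and then under $\Gamma$ gives
\begin{equation}\label{eq:field}
F=(E')^\Gamma(Q_i,\pi_i\mid \ell\le i<\nu).
\end{equation}
The group $\Gamma$ acts faithfully on $E$, and $E^\Gamma=K(s,\varrho)$.

\medskip
(3) \emph{Removing the twist.} Let $V\subseteq\Fp^\ell$ be the subspace of vectors with coordinate sum zero. Then $u$ is a $\Gamma$-invariant vector in $V\otimes E'$. Define $\pi\in V^*\otimes E'$ by
\[
\langle\pi,du\rangle=\sum_{i<\ell}\pi_i\,dQ_i.
\]
This vector is $\Gamma$-invariant. Its coordinates are obtained from $\pi_1,\ldots,\pi_{\ell-1}$ by an invertible Jacobian matrix over $\K(u)$. So Lemma~\ref{lem:noname} applies, and gives
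\[
(E')^\Gamma=K(s,\varrho)(X_j,Y_j\mid j<\ell),\qquad\sum_{i<\ell}\pi_i\,dQ_i=\sum_{j<\ell}Y_j\,dX_j.
\]
Put $(X_i,Y_i)=(Q_i,\pi_i)$ for $\ell\le i<\nu$, and $(X_\nu,Y_\nu)=(\varrho,\,s/(\ep\varrho))$. By \eqref{eq:downstairs} and \eqref{eq:field},
\[
F=K(X_1,Y_1,\ldots,X_\nu,Y_\nu),\qquad\alpha=\Big[\sum_{i=1}^\nu Y_i\,dX_i\Big].
\]
The generators are algebraically independent, since $F$ has transcendence degree $2\nu$ over $K$. Lemma~\ref{lem:easy}(a) gives $D(\g)\simeq D_\nu(K)$.

Finally, $K=\K(\h^*)^W$ is purely transcendental over $\K$, because $W$ is a reflection group of order prime to $p$.
\end{proof}

\begin{cor}
If $p>3$, then the modular Gelfand--Kirillov conjecture holds for the Lie algebra of every semisimple group whose simple factors have rank at most two.
\end{cor}
\begin{proof}
For $p>3$ the Lie algebra does not depend on the isogeny type. Types $A_1$ and $A_2$ are covered by \cite{Bo}, and types $B_2=C_2$ and $G_2$ by Theorem~A. The conjecture is preserved under direct sums.
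\end{proof}

\begin{rem}
Premet \cite{Pr} refutes the conjecture in characteristic zero by showing that its modular form fails for all large $p$. By Theorem~A, that hypothesis is false for $\mathfrak{sp}_4$ and $G_2$. The step of our proof with no counterpart in characteristic zero is Lemma~\ref{lem:noname}, where the invariant basis is chosen with vanishing differential.
\end{rem}

\end{document}
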